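\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath, amssymb, amsthm, geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}{Claim}
\newenvironment{claimproof}{\par\noindent\emph{Proof of claim:}}{\hfill $\blacksquare$\par\medskip}
\newcommand\ER{\exists\mathbb{R}}
\newcommand\Id{\mathrm{Id}}
\newcommand\tr{\operatorname{tr}}
\newcommand\rk{\operatorname{rk}}

\begin{document}
\title[Divisibility in Channel and Matrix Monoids]{$\exists\mathbb{R}$-Completeness of Divisibility in Channel and Matrix Monoids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The quantum channels on a finite-dimensional system form a monoid under composition, as do their classical counterparts, the stochastic matrices. An element of a monoid is divisible if it is a product of two non-units, and the non-units which are not divisible are its primes. The problem of characterising the primes goes back to Richman and Schneider (1974) for nonnegative matrices and to Wolf and Cirac (2008) for quantum channels. We determine its complexity. Divisibility is complete for the existential theory of the reals for quantum channels (even dephasing channels), for correlation matrices under the Hadamard product, and for nonnegative, stochastic and doubly stochastic matrices. It is NP-complete for boolean, tropical and nonnegative integer matrices. For quantum channels it remains NP-hard when an inverse polynomial error is allowed. In particular, none of these families of primes has an efficiently checkable description unless $\mathrm{P}=\mathrm{NP}$.
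\end{abstract}

\maketitle

\section{Introduction}

A \textit{quantum channel} describes the passage of a quantum system through a possibly noisy process, and a \textit{stochastic matrix} does the same for a classical system. Running one process after another makes the channels of a given dimension into a monoid. A channel is \textit{divisible} if it can be carried out in two stages on the same system, neither stage being reversible. An irreversible channel which cannot be split in this way is called \textit{prime}, or \textit{indivisible}.

The same definitions make sense in any monoid. In the monoids considered here, every generating set must contain every prime, up to multiplication by units, so the primes are among the first things one needs to understand. Primes among nonnegative matrices are also of interest in control theory, through the realisation problem for finite-valued processes \cite{PHS}.

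The subject began in 1974 with Richman and Schneider \cite{RS}, who gave one necessary and one sufficient condition for a nonnegative matrix to be prime. Borosh, Hartfiel and Maxson \cite{BHM} showed that primality is not determined by the positions of the zeros, and de Caen and Gregory \cite{dCG} studied the boolean case. Picci, van den Hof and van Schuppen \cite{PHS} took up the classification of nonnegative and doubly stochastic primes and obtained partial results, while vom Ende and Shahbeigi \cite{vES} classified the stochastic primes of order at most three. Quantum channels were first studied from this point of view by Wolf and Cirac \cite{WC}. They proved that primes exist in every dimension $d\geq 2$, that every channel of full Kraus rank is divisible, and that the primes for $d=2$ are the unital channels of Kraus rank three. In higher dimensions there are further sufficient conditions for divisibility \cite{vE}, but no characterisation.

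Is there a usable test for primality which is valid in all dimensions? To our knowledge, the complexity of this question has not been determined for any of the monoids above. The closest hardness results concern other kinds of factorisation. Cubitt, Eisert and Wolf \cite{CEW} showed that it is NP-hard to decide whether a channel lies in a continuous one-parameter semigroup. Bausch and Cubitt \cite{BC} proved NP-hardness for the existence of square roots of channels and stochastic matrices (a property which they also call divisibility), and for decomposability of probability distributions under convolution.

We prove that divisibility of quantum channels is complete for the existential theory of the reals, and so is exactly as hard as deciding whether a system of polynomial equations has a real solution. This holds already for dephasing channels, and the problem remains NP-hard if the factorisation is only required to hold up to an inverse polynomial error. We obtain the same completeness result for nonnegative, stochastic and doubly stochastic matrices, and NP-completeness for boolean, tropical and nonnegative integer matrices. Throughout, the dimension is part of the input. In particular, we do not settle the case of $2\times 2$ nonnegative integer matrices, raised by Bell, Foster, Reidenbach and Semukhin \cite{BFRS}.

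The remaining sections run as follows. Section~\ref{sec_monoids} describes the monoids, and relates factorisations of dephasing channels to factorisations of correlation matrices. Section~\ref{sec_problems} states the decision problems and outlines the reductions. Sections~\ref{sec_pkp}--\ref{sec_approx} contain the hardness proofs for quantum channels, and Sections~\ref{sec_mdp} and~\ref{sec_stoch} those for matrices.

\section{Channel and Matrix Monoids}\label{sec_monoids}

This section fixes notation and collects the properties of our monoids which will be needed later. An element of a monoid is a \textit{unit} if it has an inverse in the monoid. It is \textit{divisible} if it is a product of two non-units, and \textit{prime} if it is neither a unit nor divisible. We write $\Id$ for an identity matrix, $e_s$ for a standard basis vector, $E_{st}$ for a matrix unit, $A(s,t)$ for an entry of a matrix $A$, and $\|A\|_{\max}$ for the largest modulus of an entry.

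A \textit{correlation matrix} is a complex positive semidefinite matrix with $1$s on the diagonal or, equivalently, the Gram matrix of a family of unit vectors. If $G_1$ and $G_2$ are the Gram matrices of $(x_s)$ and $(y_s)$, then their entrywise (\textit{Hadamard}) product $G_1\circ G_2$ is the Gram matrix of $(x_s\otimes y_s)$. The $d\times d$ correlation matrices therefore form a monoid. Its units are the elements whose entries all have modulus $1$, that is, those of rank one.

A \textit{quantum channel} of dimension $d$ is a completely positive, trace-preserving linear map $\Phi$ from the complex $d\times d$ matrices to themselves; see \cite{Wat} for background. Equivalently, $\Phi(\rho)=\tr_{\mathcal E}(V\rho V^*)$ for some isometry $V:\mathbb{C}^d\to\mathbb{C}^d\otimes\mathcal E$, called a \textit{dilation} of $\Phi$. The units of the monoid of channels are the \textit{unitary channels} $\rho\mapsto U\rho U^*$. These are exactly the channels whose \textit{Choi matrix} $\sum_{s,t}E_{st}\otimes\Phi(E_{st})$ has rank one.

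We measure distances between channels in the diamond norm, about which we need only the following standard facts. It is submultiplicative, every channel has norm $1$, and $\|\Theta(\rho)\|_1\leq\|\Theta\|_\diamond\|\rho\|_1$ for every linear map $\Theta$ and matrix $\rho$, where $\|\cdot\|_1$ is the trace norm. Moreover, if $\Phi$ and $\Phi'$ have dilations $V$ and $V'$ with the same space $\mathcal E$, then
\begin{equation}\label{eq_dil}
\|\Phi-\Phi'\|_\diamond\leq 2\|V-V'\|,
\end{equation}
where $\|\cdot\|$ is the operator norm.

Each correlation matrix $G$ defines a \textit{dephasing channel} $D_G(\rho)=G\circ\rho$. These are precisely the channels with a dilation of the form $e_s\mapsto e_s\otimes b_s$, the connection being that $G^T$ is the Gram matrix of the unit vectors $b_s$. We have $D_{G_1}D_{G_2}=D_{G_1\circ G_2}$, and $D_G$ is unitary if and only if $G$ is a unit. A dephasing channel has essentially no factorisations other than these, even approximately:

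\begin{proposition}\label{prop_deph}
Let $G$ be a $d\times d$ correlation matrix, let $\varepsilon\geq0$, and let $\Phi_1,\Phi_2$ be channels of dimension $d$ with $\|\Phi_1\Phi_2-D_G\|_\diamond\leq\varepsilon$. Then there are a unitary channel $\mathcal U$ and correlation matrices $G_1,G_2$ such that
$$\|\Phi_1\mathcal U-D_{G_1}\|_\diamond\leq 6d\sqrt\varepsilon,\qquad \|\mathcal U^{-1}\Phi_2-D_{G_2}\|_\diamond\leq 6d\sqrt\varepsilon$$
and $\|G_1\circ G_2-G\|_{\max}\leq\varepsilon+12d\sqrt\varepsilon$.
\end{proposition}

\begin{proof}
Put $\sigma_s=\Phi_2(E_{ss})$ and $F_s=\Phi_1^*(E_{ss})$, where $\Phi_1^*$ is the adjoint map. These matrices are positive semidefinite, with $\tr\sigma_s=1$ and $\sum_sF_s=\Id$. Since $D_G$ fixes $E_{ss}$, we have $\tr(F_s\sigma_s)\geq1-\varepsilon$. The largest eigenvalue $\lambda_s$ of $F_s$ therefore lies in $[1-\varepsilon,1]$. Let $u_s$ be a corresponding unit eigenvector, and put $R_s=F_s-\lambda_su_su_s^*$. Each $R_s$ is positive semidefinite, and
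$$\sum_s\tr R_s=d-\sum_s\lambda_s\leq d\varepsilon.$$
It follows that $u_s^*\sigma_su_s\geq\tr(F_s\sigma_s)-\tr R_s\geq1-2d\varepsilon$.

Let $W$ be the matrix with columns $u_s$. Then $WW^*-\Id=\sum_s(1-\lambda_s)u_su_s^*-\sum_sR_s$ is a difference of two positive semidefinite matrices of trace at most $d\varepsilon$, so it has norm at most $d\varepsilon$. Hence the unitary factor $U$ in a polar decomposition $W=(WW^*)^{1/2}U$ satisfies $\|W-U\|\leq d\varepsilon$. Replacing $u_s$ by $Ue_s$ changes each of $u_s^*\sigma_su_s$ and $u_s^*F_su_s$ by at most $2d\varepsilon$. So if $\mathcal U(\rho)=U\rho U^*$, and $\Psi$ is either $\Phi_1\mathcal U$ or $\mathcal U^{-1}\Phi_2$, then the $(s,s)$ entry of $\Psi(E_{ss})$ is at least $1-4d\varepsilon$ for every $s$.

Let $V$ be a dilation of $\Psi$. Write the component of $Ve_s$ in $e_s\otimes\mathcal E$ as $\mu_s\,e_s\otimes b_s$, where $b_s$ is a unit vector and $0\leq\mu_s\leq1$. Then $\mu_s^2\geq1-4d\varepsilon$, so
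$$\|Ve_s-e_s\otimes b_s\|^2=2-2\mu_s\leq8d\varepsilon.$$
The isometry $V':e_s\mapsto e_s\otimes b_s$ thus satisfies $\|V-V'\|\leq d\sqrt{8\varepsilon}$, and it is a dilation of a dephasing channel. The first two bounds now follow from \eqref{eq_dil}. They give $\|D_{G_1\circ G_2}-D_G\|_\diamond\leq\varepsilon+12d\sqrt\varepsilon$, and we obtain the third by applying this difference to the matrices $E_{st}$.
\end{proof}

Taking $\varepsilon=0$ gives the following.

\begin{corollary}\label{cor_deph}
The channel $D_G$ is divisible in the monoid of all channels of its dimension if and only if $G$ is divisible in the monoid of correlation matrices.
\end{corollary}

We turn to matrices under the usual product. Call a commutative semiring $S$ with $0\neq1$ \textit{positive} if sums and products of non-zero elements are non-zero. Examples are the nonnegative reals $\mathbb{R}_+$, the nonnegative integers $\mathbb{N}$, the boolean semiring $\mathbb{B}$, and the tropical semiring $\mathbb{T}=(\mathbb{R}\cup\{-\infty\},\max,+)$, whose zero is $-\infty$. Let $M_n(S)$ be the monoid of $n\times n$ matrices over $S$. Passing from a matrix to its \textit{support}, the set of its non-zero positions, gives a homomorphism to $M_n(\mathbb{B})$. Hence the units of $M_n(S)$ are the matrices with the support of a permutation matrix whose non-zero entries are invertible in $S$. A nonnegative matrix is \textit{stochastic} if its columns sum to $1$, and \textit{doubly stochastic} if its rows do as well. Each condition defines a submonoid of $M_n(\mathbb{R}_+)$ whose units are the permutation matrices.

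By a \textit{term} we mean the product of a column vector and a row vector over $S$. The support of a term is a rectangle, and the support of a sum of terms is the union of their supports. The \textit{factor rank} $\rk_S(M)$ of a rectangular matrix $M$ is the least number of terms with sum $M$.

\section{Algorithmic Problems Concerning Divisibility}\label{sec_problems}

We study the problems below. All numerical inputs have rational real and imaginary parts (with $-\infty$ allowed over $\mathbb{T}$), but the factors need not be rational.
\begin{itemize}
\item The \emph{Channel Divisibility Problem} (CDP) asks whether a quantum channel, given by its Choi matrix, is divisible.
\item The \emph{Hadamard Divisibility Problem} (HDP) asks whether a given correlation matrix is divisible.
\item The \emph{Matrix Divisibility Problem} over $S$ (MDP($S$)) asks whether a given element of $M_n(S)$ is divisible.
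\item The \emph{Stochastic} and \emph{Doubly Stochastic Matrix Divisibility Problems} (SMDP and DSMDP) ask the same in the monoids of stochastic and doubly stochastic matrices.
\item The \emph{Partial Kronecker Problem} (PKP) takes as input non-empty finite sets $I$ and $J$, a subset $\Omega\subseteq I\times J$ which meets every row and column, and a real correlation matrix $\Gamma$ indexed by $\Omega$. It asks whether there are (complex) correlation matrices $X$ and $Y$, indexed by $I$ and $J$, such that
$$\Gamma\big((i,j),(i',j')\big)=X(i,i')\,Y(j,j')\qquad\text{for all }(i,j),(i',j')\in\Omega.$$
\end{itemize}
Units are easy to recognise, so the divisibility problems amount to recognising primes. PKP is an auxiliary problem. Unlike the others, it has no trivial solutions which must be excluded, and this makes it a convenient place to encode arithmetic.

Recall that $\ER$ is the class of problems which reduce in polynomial time to deciding the truth of an existential sentence over the ordered field of real numbers. It contains NP; see \cite{SCM} for a survey. Positive semidefiniteness of a matrix $H$ is expressed by the existence of $R$ with $H=R^*R$, and such a matrix has rank greater than one exactly when $(\tr H)^2>\tr(H^2)$. Since composition of channels is bilinear in their Choi matrices, it follows that CDP, HDP and PKP are in $\ER$. So are MDP($\mathbb{R}_+$), SMDP and DSMDP, where being a non-unit is a condition on the support.

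The problem MDP($\mathbb{B}$) is plainly in NP. Over $\mathbb{N}$, suppose that $A=BC$ with $B$ and $C$ non-units. If column $l$ of $B$ or row $l$ of $C$ is zero then we may make both zero, and otherwise their entries are bounded by the largest entry of $A$. Over $\mathbb{T}$, we may guess the supports of $B$ and $C$, together with an index attaining the maximum for each finite entry of $A$, after which only a linear program remains. So MDP($\mathbb{N}$) and MDP($\mathbb{T}$) are also in NP.

It is hardness, then, which will occupy us. We rely on the following known results.
\begin{itemize}
\item An instance of \textit{ETR-INV} is a system of equations of the forms $x=1$, $x+y=z$ and $xy=1$, and the question is whether it has a solution with all variables in $[1/2,2]$. This is $\ER$-complete \cite{AAM}.
\item An instance of \textit{Positive One-in-Three Satisfiability} is a family of \textit{clauses}, each a set of three propositional variables, and the question is whether some assignment makes exactly one variable of each clause true. This is NP-complete \cite[Problem LO4]{GJ}.
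\item Given $M$ and $k$, deciding whether $\rk_S(M)\leq k$ is $\ER$-complete for $S=\mathbb{R}_+$ \cite[Theorem 2]{Shi}. For matrices of $0$s and $1$s it is NP-complete for $S=\mathbb{B}$ \cite{Orl} and for $S=\mathbb{N}$ \cite{JR}. (These are the problems of covering and of partitioning the $1$s by $k$ rectangles.) The boolean case gives NP-hardness for $S=\mathbb{T}$, because $\mathbb{B}$ is both a subsemiring of $\mathbb{T}$ and its image under the support map.
\end{itemize}
We reduce ETR-INV to PKP and PKP to HDP, and then apply Corollary~\ref{cor_deph} to reach CDP. The same constructions, starting from Positive One-in-Three Satisfiability, deal with approximate divisibility. The matrix problems are treated separately, by reduction from factor rank.

\section{$\ER$-Completeness of the Partial Kronecker Problem}\label{sec_pkp}

Our first step is to put ETR-INV into a form in which variables and their reciprocals play symmetric roles. A \textit{reciprocal system} consists of a non-empty finite set of variables and finitely many equations, each of the form
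$$z_1+z_2=\gamma z_3\quad(\textit{linear})\qquad\text{or}\qquad\frac1{z_1}+\frac1{z_2}=\frac\gamma{z_3}\quad(\textit{harmonic}),$$
where $z_1,z_2,z_3$ are variables, not necessarily distinct, and $\gamma\in\{1,2,5/2,3,4\}$. By a \textit{solution} we mean a solution in non-zero real numbers, and we call it \textit{bounded} if all its values lie in $[1/8,8]$. Notice that a non-zero multiple of a solution is again a solution.

\begin{lemma}\label{lem_recip}
From an instance of ETR-INV one can compute in polynomial time a reciprocal system which has a bounded solution if the instance is positive, and no solution otherwise.
\end{lemma}

\begin{proof}
We keep the original variables and add a variable $o$. For each original variable $x$ we add variables $x^+$ and $x^-$, with equations
$$x+o=x^+,\qquad x+x^-=\tfrac52\,o,$$
and for each $t\in\{x,x^-\}$ we add variables $w_t$ and $w_t'$, with equations
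$$w_t+w_t'=2o,\qquad\frac1{w_t}+\frac1{w_t'}=\frac4t.$$
We retain each equation $x+y=z$, replace $x=1$ by $x+x=2o$, and replace $xy=1$ by $1/x^++1/y^+=1/o$.

Any solution can be scaled so that $o=1$. The equations for $w_t$ and $w_t'$ then say that these numbers have sum $2$ and product $t/2$, which forces $t\leq2$. Applying this to $x$ and to $x^-=5/2-x$ gives $x\in[1/2,2]$. Since $1/(1+x)+1/(1+y)=1$ is equivalent to $xy=1$, the instance is positive. Conversely, a solution of the instance extends to the system by taking $o=1$ and $w_t,w_t'=1\pm\sqrt{1-t/2}$. As $\sqrt{3/4}<7/8$, all the values lie in $[1/8,3]$.
\end{proof}

We now associate to each reciprocal system $\Sigma$ an instance $K(\Sigma)=(I,J,\Omega,\Gamma)$ of PKP. Put $\tau=1/64$. The sets $I$ and $J$ are disjoint unions of the following \textit{clusters}. For each variable $z$ and each $l\in\{1,2,3\}$ there are clusters $\{a_{z,l},a_{z,l}'\}$ in $I$ and $\{b_{z,l},b_{z,l}'\}$ in $J$. For each linear equation $f$ there are clusters $\{f_0,f_1,f_2,f_3\}$ in $I$ and $\{f_*\}$ in $J$. For each harmonic equation $f$ there are clusters $\{f_*\}$ in $I$ and $\{f_0,f_1,f_2,f_3\}$ in $J$.

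The set $\Omega$ is a disjoint union of \textit{pieces}, each carrying a correlation matrix, and $\Gamma$ is the direct sum of these matrices. To \textit{link} an ordered pair $(i,i')$ from $I$ to an ordered pair $(j,j')$ from $J$ with weight $w$ is to add the piece $\{(i,j),(i',j')\}$, carrying the matrix $\left(\begin{smallmatrix}1&w\\w&1\end{smallmatrix}\right)$. This imposes the condition $X(i,i')Y(j,j')=w$. Let $\Delta$ be the $3\times3$ correlation matrix whose off-diagonal entries are all $-1/2$. For an equation with variables $z_1,z_2,z_3$ and constant $\gamma$, write $(c_1,c_2,c_3)=(1,1,-\gamma)$. The pieces are as follows.
\begin{itemize}
\item For each variable $z$ and each $(l,m)\neq(1,1)$, link $(a_{z,l},a_{z,l}')$ to $(b_{z,m},b_{z,m}')$. Link $(a_{z,1},a_{z,1}')$ to the reversed pair $(b_{z,1}',b_{z,1})$. All nine links have weight $\tau^2$.
\item For each linear equation $f$ and $l=1,2,3$, link $(f_0,f_l)$ to $(b_{z_l,l},b_{z_l,l}')$ with weight $c_l\tau^2$. Add the piece $\{f_1,f_2,f_3\}\times\{f_*\}$, carrying $\Delta$.
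\item For each harmonic equation $f$ and $l=1,2,3$, link $(a_{z_l,l},a_{z_l,l}')$ to $(f_0,f_l)$ with weight $c_l\tau^2$. Add the piece $\{f_*\}\times\{f_1,f_2,f_3\}$, carrying $\Delta$.
\end{itemize}
Each piece lies in the product of a cluster of $I$ with a cluster of $J$, and no two pieces lie in the same such product. Every row and column of $I\times J$ meets some piece.

\begin{lemma}\label{lem_pkp}
If $\Sigma$ has a bounded solution then $K(\Sigma)$ has a solution. Conversely, if $(X,Y)$ is a solution of $K(\Sigma)$, then the values
$$z=\tau^{-1}X(a_{z,1},a_{z,1}')$$
form a solution of $\Sigma$, and each has modulus at least $\tau$.
\end{lemma}

\begin{proof}
Given a bounded solution, we define real symmetric matrices $X$ and $Y$ with $1$s on the diagonal and $0$s between different clusters. Put $X(a_{z,l},a_{z,l}')=\tau z$ and $Y(b_{z,l},b_{z,l}')=\tau/z$. On a cluster $\{f_0,f_1,f_2,f_3\}$ we use $\Delta$ for $f_1,f_2,f_3$, and let the $(f_0,f_l)$ entry be $t_l=\tau c_lz_l$ if $f$ is linear, and $t_l=\tau c_l/z_l$ if $f$ is harmonic.

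The blocks of size one and two are clearly positive semidefinite. For a block of size four, we have $t_1+t_2+t_3=0$ and $|t_l|\leq1/2$. Take real unit vectors $x_1,x_2,x_3$ with Gram matrix $\Delta$, and let $x=\frac23\sum_lt_lx_l$. Then $\langle x,x_l\rangle=t_l$ and $\|x\|^2=\frac23\sum_lt_l^2\leq\frac12$. Adding to $x$ a suitable vector orthogonal to all the $x_l$ makes it a unit vector, so this block is a Gram matrix too. Thus $X$ and $Y$ are correlation matrices. The required identities hold within each piece by construction. Elements of different pieces lie in different clusters of $I$ or in different clusters of $J$, so for them both sides are $0$.

Conversely, let $(X,Y)$ be a solution. Fix $z$, and put $\alpha_l=X(a_{z,l},a_{z,l}')$ and $\beta_m=Y(b_{z,m},b_{z,m}')$. The eight equations $\alpha_l\beta_m=\tau^2$ with $(l,m)\neq(1,1)$ show that the $\alpha_l$ have a common value $\alpha$ and the $\beta_m$ a common value $\beta$, with $\alpha\beta=\tau^2$. The reversed link gives $\alpha\overline\beta=\tau^2$, so $\alpha$ and $\beta$ are real. Thus $z=\alpha/\tau$ is real and non-zero, and $\beta=\tau/z$. Since $|\beta|\leq1$ we have $|z|\geq\tau$.

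If $f$ is a linear equation then its links give $X(f_0,f_l)=\tau c_lz_l$, and $X$ restricts to $\Delta$ on $\{f_1,f_2,f_3\}$. Three vectors with Gram matrix $\Delta$ have sum zero, so $\sum_lX(f_0,f_l)=0$, which is the equation $f$. The same argument with $Y$ in place of $X$ deals with the harmonic equations.
\end{proof}

\begin{theorem}\label{thm_pkp}
PKP is $\ER$-complete.
\end{theorem}

\begin{proof}
Membership was shown in Section~\ref{sec_problems}. Since $K(\Sigma)$ is computable in polynomial time, Lemmas~\ref{lem_recip} and~\ref{lem_pkp} give a reduction from ETR-INV.
\end{proof}

\section{$\ER$-Completeness of the Channel Divisibility Problem}\label{sec_cdp}

In this section we enlarge the matrix $\Gamma$ in an arbitrary instance of PKP to a correlation matrix $G$, in such a way that every non-trivial factorisation of $G$ respects the rows and columns of $\Omega$. Our basic tool is a well-known fact about product vectors. Lovitz \cite{Lov} combined it with a comparison of inner products to construct correlation matrices which are not Hadamard products of correlation matrices of smaller rank, and the proof of Claim~\ref{cl_types} below adapts that idea.

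\begin{lemma}\label{lem_pair}
Suppose that $x\otimes y$ and $x'\otimes y'$ are orthonormal, and that some linear combination of them with both coefficients non-zero is a product vector. Then either $x$ is parallel to $x'$ or $y$ is parallel to $y'$, but not both.
\end{lemma}

\begin{proof}
If neither pair were parallel, the combination would be a tensor of rank two. If both were, the two vectors would not be orthogonal.
\end{proof}

We say that such a pair of product vectors has \textit{left type} if $x$ is parallel to $x'$, and \textit{right type} otherwise.

Fix an instance $(I,J,\Omega,\Gamma)$ of PKP. Take sets of new symbols
$$P=\{p_j,p_j':j\in J\},\qquad Q=\{q_i,q_i':i\in I\},$$
put $I^*=I\cup P$ and $J^*=J\cup Q$, and fix linear orders on $I^*$ and $J^*$. We single out certain rectangles in $I^*\times J^*$, which we call \textit{panels}. They are the \textit{hub} $P\times Q$ and, for each $(i,j)\in\Omega$, the rectangle
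$$\{i,p_j,p_j'\}\times\{j,q_i,q_i'\}.$$
Let $\Omega^*\supseteq\Omega$ be the union of the panels, and call its elements \textit{cells}. A \textit{horizontal} [respectively, \textit{vertical}] \textit{edge} is a pair of distinct cells in the same row [respectively, column] of some panel. A \textit{square} is a $2\times2$ rectangle contained in a panel. Notice that every panel shares a square with the hub.

Let $(v_\omega)_{\omega\in\Omega^*}$ be unit vectors with Gram matrix $\Gamma^*=\Gamma\oplus\Id$. A panel contains at most one element of $\Omega$, so the vectors belonging to any one panel are orthonormal.

By a \textit{probe} in $\mathbb{R}^{I^*}$ we mean a vector of the form $e_i$, or of the form $\frac35e_i+\frac45e_{i'}$ with $i<i'$. Probes in $\mathbb{R}^{J^*}$ are defined likewise. Let $\mathcal T$ be the set of pairs $(u,w)$ of probes such that the product of the supports of $u$ and $w$ lies in a panel. We regard $\Omega^*$ as a subset of $\mathcal T$ by identifying $(i,j)$ with $(e_i,e_j)$. For $(u,w)\in\mathcal T$ define the unit vector
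\begin{equation}\label{eq_probe}
v_{(u,w)}=\sum_{(i,j)\in\Omega^*}u_iw_j\,v_{(i,j)},
\end{equation}
and let $G$ be the Gram matrix of $(v_s)_{s\in\mathcal T}$. This is a real rational correlation matrix of order $O(|I|^2|J|^2)$, and it can be computed from $\Gamma^*$ in polynomial time.

\begin{lemma}\label{lem_yes}
If the instance has a solution then $G=G_1\circ G_2$, where each $G_l$ is a correlation matrix with a zero entry.
\end{lemma}

\begin{proof}
Let $(X,Y)$ be a solution, and extend it to $X^*=X\oplus\Id$ on $I^*$ and $Y^*=Y\oplus\Id$ on $J^*$. We first check that
\begin{equation}\label{eq_ext}
\Gamma^*\big((i,j),(i',j')\big)=X^*(i,i')\,Y^*(j,j')
\end{equation}
for all pairs of cells. Only the case of distinct cells with $(i,j)\notin\Omega$ needs attention, and then the left-hand side is $0$. Here $i\in P$ or $j\in Q$, and by symmetry we may assume the latter. If $j'\neq j$ then $Y^*(j,j')=0$. If $j'=j$ then $i\neq i'$, and one of $i,i'$ lies in $P$, because a column in $Q$ contains only one cell outside the hub. Hence $X^*(i,i')=0$.

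For $s=(u,w)$ and $s'=(u',w')$ in $\mathcal T$, put $G_1(s,s')=u^TX^*u'$ and $G_2(s,s')=w^TY^*w'$. These matrices are positive semidefinite. They have $1$s on the diagonal, because $X^*$ and $Y^*$ restrict to identity matrices on the rows and columns of any panel. By \eqref{eq_probe} and \eqref{eq_ext} we have $G=G_1\circ G_2$, and both factors vanish at a pair of hub cells in different rows and different columns.
\end{proof}

\begin{lemma}\label{lem_rigid}
Suppose that $G=G_1\circ G_2$ for correlation matrices $G_1$ and $G_2$. Then there is a pair $(\alpha,\beta)\in\{0,1\}^2$, called the \emph{signature} of the factorisation, such that $|G_1(s,t)|$ equals $\alpha$ for every horizontal edge $\{s,t\}$, and $\beta$ for every vertical edge. Exchanging the factors changes the signature to $(1-\alpha,1-\beta)$. Moreover:
\begin{itemize}
\item[(i)] if the signature is $(1,1)$ then $G_1$ is a unit;
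\item[(ii)] if the signature is $(1,0)$ then the instance has a solution $(X,Y)$ with
$$|X(i,i')|=\big|G_1\big((i,q_i),(i',q_{i'})\big)\big|\qquad\text{for all }i,i'\in I.$$
\end{itemize}
\end{lemma}

\begin{proof}
Write $G_1$ and $G_2$ as the Gram matrices of unit vectors $(x_s)$ and $(y_s)$. The families $(v_s)$ and $(x_s\otimes y_s)$ have the same Gram matrix, and so satisfy the same linear relations. We may therefore assume that $v_s=x_s\otimes y_s$ for all $s\in\mathcal T$.

If $\{s,t\}$ is an edge then $v_s$ and $v_t$ are orthonormal, and a combination of them with coefficients $3/5$ and $4/5$ is among the vectors \eqref{eq_probe}. So by Lemma~\ref{lem_pair} every edge has a type. Since $G(s,t)=0$, the pair $(|G_1(s,t)|,|G_2(s,t)|)$ is $(1,0)$ for an edge of left type, and $(0,1)$ for an edge of right type.

\begin{claim}\label{cl_types}
All horizontal edges have the same type, and so do all vertical edges.
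\end{claim}

\begin{claimproof}
By symmetry it is enough to treat horizontal edges. Consider three cells in one row of a panel. Two of the three edges between them have the same type and, since being parallel is transitive, so does the third. It follows that all the edges in one row of a panel have the same type.

Next consider a square with rows $i<i'$ and columns $j<j'$, and put $u=\frac35e_i+\frac45e_{i'}$ and $w=\frac35e_j+\frac45e_{j'}$. The vectors $v_{(u,e_j)}$ and $v_{(u,e_{j'})}$ are orthonormal, and their combination $v_{(u,w)}$ is a product vector, so this pair also has a type. Its matrix of inner products with the pair $v_{(i,j)},v_{(i,j')}$ is $\frac35\Id$, and with the pair $v_{(i',j)},v_{(i',j')}$ it is $\frac45\Id$. Both of these matrices have rank two. On the other hand, the matrix of inner products between a pair $x\otimes y_1,x\otimes y_2$ of left type and a pair $x_1\otimes y,x_2\otimes y$ of right type has entries $\langle x,x_m\rangle\langle y_l,y\rangle$, and so has rank at most one. Hence the two horizontal edges of the square have the same type.

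Thus all the horizontal edges of a panel have the same type. As every panel shares a square with the hub, this type does not depend on the panel.
\end{claimproof}

The claim shows that the signature exists, and that it behaves as stated when the factors are exchanged.

If the signature is $(1,1)$ then every edge has left type. The edges make $\Omega^*$ into a connected graph, so the vectors $x_\omega$ with $\omega\in\Omega^*$ are all parallel to one vector $x$. By \eqref{eq_probe}, every $v_s$ is then of the form $x\otimes y$. So all the $x_s$ are parallel, and (i) follows.

Now suppose that the signature is $(1,0)$. Each row of $\Omega^*$ is connected by horizontal edges: in a row $i\in I$ every other cell is joined to $(i,q_i)$, and in a row $p_j$ or $p_j'$ the only cell outside the hub is joined to a cell of the hub. Similarly, each column is connected by vertical edges. There are therefore unit vectors $\xi_i$ for $i\in I^*$, and $\eta_j$ for $j\in J^*$, such that $x_{(i,j)}$ is parallel to $\xi_i$ and $y_{(i,j)}$ is parallel to $\eta_j$ for every cell $(i,j)$. Thus
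$$v_{(i,j)}=\lambda(i,j)\,\xi_i\otimes\eta_j,\qquad|\lambda(i,j)|=1.$$

\begin{claim}\label{cl_phase}
After multiplying the vectors $\xi_i$ and $\eta_j$ by scalars of modulus $1$, we have $\lambda(i,j)=1$ for all $(i,j)\in\Omega$.
\end{claim}

\begin{claimproof}
Consider a square, with $i,i',j,j',u,w$ as in the proof of Claim~\ref{cl_types}. Its four vectors are orthonormal, so $\xi_i\perp\xi_{i'}$ and $\eta_j\perp\eta_{j'}$. Since $v_{(u,w)}$ is a product vector, its $2\times2$ matrix of coefficients with respect to these vectors is singular. By \eqref{eq_probe}, this says that
\begin{equation}\label{eq_square}
\lambda(i,j)\lambda(i',j')=\lambda(i,j')\lambda(i',j).
\end{equation}
In particular $\lambda$ has rank one on the hub, so we may rescale the vectors indexed by $P$ and $Q$ to make $\lambda=1$ there. We then rescale $\xi_i$ for $i\in I$ so that $\lambda(i,q_i)=1$, and $\eta_j$ for $j\in J$ so that $\lambda(p_j,j)=1$. For $(i,j)\in\Omega$, applying \eqref{eq_square} to the square $\{i,p_j\}\times\{j,q_i\}$ now gives $\lambda(i,j)=1$.
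\end{claimproof}

By Claim~\ref{cl_phase}, the Gram matrices $X$ of $(\xi_i)_{i\in I}$ and $Y$ of $(\eta_j)_{j\in J}$ form a solution of the instance. Since $\xi_i$ is parallel to $x_{(i,q_i)}$, this proves (ii).
\end{proof}

\begin{theorem}\label{thm_cdp}
HDP and CDP are $\ER$-complete. The latter remains so when restricted to dephasing channels $D_G$ with $G$ real.
\end{theorem}

\begin{proof}
Both problems are in $\ER$ by Section~\ref{sec_problems}. Given an instance of PKP, construct $G$ as above. If the instance has a solution then $G$ is divisible by Lemma~\ref{lem_yes}, since a unit has no zero entry. Conversely, suppose that $G$ is a product of two non-units. Exchanging them if necessary, we may assume that the signature is $(1,1)$ or $(1,0)$. Lemma~\ref{lem_rigid} excludes the first case, and provides a solution in the second. Hence HDP is $\ER$-hard by Theorem~\ref{thm_pkp}, and the statement about channels follows from Corollary~\ref{cor_deph}.
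\end{proof}

\section{NP-Hardness of Approximate Channel Divisibility}\label{sec_approx}

We show next that the hardness of CDP does not depend on knowing the channel exactly. Some care is needed in stating this. The divisible channels include those of full Kraus rank \cite[Theorem 11]{WC}, and so are dense. An approximate version of the problem must therefore require the factors to be appreciably far from unitary.

\begin{theorem}\label{thm_approx}
For every $\delta\in(0,1)$ there is a constant $c>0$ such that it is NP-hard to distinguish between the following two cases, given a dephasing channel $\Phi$ of dimension $d$:
\begin{itemize}
\item[(a)] $\Phi$ is a product of two channels, each at diamond distance at least $1$ from every unitary channel;
\item[(b)] whenever $\Phi_1$ and $\Phi_2$ are channels with $\|\Phi_1\Phi_2-\Phi\|_\diamond\leq c/d^2$, one of them is within diamond distance $\delta$ of a unitary channel.
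\end{itemize}
\end{theorem}

\begin{proof}
Take a non-empty instance of Positive One-in-Three Satisfiability. For each non-empty set $\mathcal C$ of its clauses we define a reciprocal system $\Sigma_{\mathcal C}$. It has a variable $o$. For each propositional variable $x$ occurring in $\mathcal C$, it has variables $z_x$ and $z_x'$ and equations
$$z_x+z_x'=\tfrac52\,o,\qquad\frac1{z_x}+\frac1{z_x'}=\frac{5/2}{o}.$$
For each clause $C=\{x_1,x_2,x_3\}$ in $\mathcal C$, it has a variable $t_C$ and equations
$$z_{x_1}+z_{x_2}=t_C,\qquad t_C+z_{x_3}=3o.$$
The first pair of equations says that $\{z_x/o,z_x'/o\}=\{2,1/2\}$. The second pair then says that $z_x/o=2$ for exactly one $x\in C$.

Let $G_{\mathcal C}$ be the matrix constructed in Section~\ref{sec_cdp} from $K(\Sigma_{\mathcal C})$, and write $G$ for this matrix when $\mathcal C$ is the set of all clauses. The linear orders used for each $G_{\mathcal C}$ are taken to be the restrictions of those used for $G$. The output of the reduction is $\Phi=D_G$.

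If the instance is satisfiable then the full system has a bounded solution with $o=1$. By Lemmas~\ref{lem_pkp} and~\ref{lem_yes}, $\Phi=D_{G_1}D_{G_2}$ where each $G_l$ has a zero entry. If $G_l(s,t)=0$ then $D_{G_l}$ sends the pure state with vector $(e_s+e_t)/\sqrt2$ to $(E_{ss}+E_{tt})/2$, which is at distance at least $1$ in trace norm from every pure state. So (a) holds.

For the converse we use the fact that the construction is local. Enlarging $\mathcal C$ only adds clusters and pieces to $K(\Sigma_{\mathcal C})$, so each $G_{\mathcal C}$ is a principal submatrix of $G$. Every element of $I$, $J$ or $\Omega$ already occurs in the instance built from some single clause. An index of $G$ is either supported in the panel of one element of $\Omega$, or supported in the hub, in which case it involves at most four symbols from $P\cup Q$. So every index of $G$ is an index of $G_{\mathcal C}$ for some $\mathcal C$ with $|\mathcal C|\leq4$.

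Choose $\theta>0$ with $\theta<\tau^2/4$ and $2\sqrt{2\theta}\leq\delta/2$.

\begin{claim}\label{cl_local}
There is $\kappa>0$, depending only on $\theta$, with the following property. If $G_1$ and $G_2$ are correlation matrices with $\|G_1\circ G_2-G\|_{\max}\leq\kappa$, and $1\leq|\mathcal C|\leq9$, then $G_{\mathcal C}=H_1\circ H_2$ for correlation matrices $H_1$ and $H_2$ whose entries differ by less than $\theta$ from the corresponding entries of $G_1$ and $G_2$.
\end{claim}

\begin{claimproof}
When $|\mathcal C|\leq9$, the matrix $G_{\mathcal C}$ has bounded order and its entries lie in a fixed finite set. So it belongs to a finite list of matrices which does not depend on the instance. For each matrix $H$ in the list, consider the pairs of correlation matrices $(L_1,L_2)$ which are at entrywise distance at least $\theta$ from every exact factorisation of $H$. They form a compact set, on which the continuous function $\|L_1\circ L_2-H\|_{\max}$ is positive. Take $\kappa>0$ smaller than all values of these finitely many functions.
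\end{claimproof}

Choose $c>0$ with $6\sqrt c\leq\delta/2$ and $c+12\sqrt c\leq\kappa$. Suppose that the instance is unsatisfiable and that $\|\Phi_1\Phi_2-\Phi\|_\diamond\leq c/d^2$. By Proposition~\ref{prop_deph} there are correlation matrices $G_1$ and $G_2$ with $\|G_1\circ G_2-G\|_{\max}\leq\kappa$, such that each $\Phi_l$, after composition with a unitary channel, is within $\delta/2$ of $D_{G_l}$. It is enough to show that one of the $D_{G_l}$ is within $\delta/2$ of a unitary channel.

Fix a clause $C_0$, together with one horizontal and one vertical edge in the construction of $G_{\{C_0\}}$. For each $\mathcal C$ with $C_0\in\mathcal C$ and $|\mathcal C|\leq9$, Claim~\ref{cl_local} provides an exact factorisation of $G_{\mathcal C}$. Its signature is obtained by rounding the moduli of the entries of $G_1$ on our two edges to the nearest integer, and so does not depend on $\mathcal C$. Exchanging $G_1$ and $G_2$ if necessary, we may assume that it is $(1,0)$ or $(1,1)$.

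Suppose that it is $(1,0)$. For a variable $z$ of the full system, write $a=a_{z,1}$ and $a'=a_{z,1}'$, and put
$$\nu(z)=\big|G_1\big((a,q_a),(a',q_{a'})\big)\big|.$$
Declare $x$ to be true when $\nu(z_x)>\nu(o)$. Let $C$ be any clause, and take $\mathcal C=\{C_0,C\}$. By Lemmas~\ref{lem_rigid}(ii) and~\ref{lem_pkp}, the system $\Sigma_{\mathcal C}$ has a solution with $|o|\geq\tau$, in which $\tau|z|$ is within $\theta$ of $\nu(z)$ for every variable $z$. For $x\in C$, the numbers $\tau|z_x|$ and $\tau|o|$ differ by at least $\tau^2/2>2\theta$. Hence $x$ is true precisely when $z_x/o=2$ in this solution, and so exactly one variable of $C$ is true. As $C$ was arbitrary, this contradicts unsatisfiability.

The signature is therefore $(1,1)$. Any two indices $s,t$ of $G$ are indices of some $G_{\mathcal C}$ with $C_0\in\mathcal C$ and $|\mathcal C|\leq9$, so Lemma~\ref{lem_rigid}(i) gives $|G_1(s,t)|\geq1-\theta$. Let $e_s\mapsto e_s\otimes b_s$ be a dilation of $D_{G_1}$, and fix an index $t$. There are scalars $\zeta_s$ of modulus $1$ with $\|b_s-\zeta_sb_t\|\leq\sqrt{2\theta}$. The vectors $e_s\otimes(b_s-\zeta_sb_t)$ are mutually orthogonal, so our dilation is within $\sqrt{2\theta}$ in operator norm of the isometry $e_s\mapsto\zeta_se_s\otimes b_t$. The latter is a dilation of a unitary channel, which by \eqref{eq_dil} is within $2\sqrt{2\theta}\leq\delta/2$ of $D_{G_1}$. Thus (b) holds.
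\end{proof}

\section{Completeness of the Matrix Divisibility Problems}\label{sec_mdp}

In this section we reduce factor rank to divisibility over an arbitrary positive semiring $S$. The given matrix is surrounded by a sparse frame, which leaves room for only one kind of non-trivial factorisation. The use of supports containing no $2\times2$ rectangle to force primality goes back to Richman and Schneider \cite{RS}.

Let $k\geq1$, and let $q\geq8k$ be a prime. Let $\Pi=\mathbb{F}_q^2$ be the set of points of the affine plane, and call the points $(0,i)$ \textit{axis points}. Put $H=\{0,\dots,k-1\}\subseteq\mathbb{F}_q$, and let $\Lambda$ be the set of non-vertical lines other than the $k$ horizontal lines $y=h$ with $h\in H$. Thus $|\Pi|=q^2$ and $|\Lambda|=q^2-k$, and each line of $\Lambda$ contains exactly one axis point. A \textit{cover} is a subset of $\Pi\cup\Lambda$ which contains $p$ or $\ell$ whenever a point $p$ lies on a line $\ell\in\Lambda$.

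\begin{lemma}\label{lem_cover}
Every cover of size at most $q^2$ contains $\Pi$ or $\Lambda$. In particular, every cover has size at least $q^2-k$.
\end{lemma}

\begin{proof}
Suppose that a cover omits $a\geq1$ points and $b\geq1$ lines of $\Lambda$, and put $m=\min(a,b)$. If $m=a$, let $n_\ell$ be the number of omitted points on $\ell$, for each of the $q^2$ non-vertical lines $\ell$. Then $\sum n_\ell=mq$ and $\sum n_\ell(n_\ell-1)\leq m(m-1)$. By the Cauchy--Schwarz inequality, at least $mq^2/(q+m-1)$ of the numbers $n_\ell$ are non-zero. An omitted line has $n_\ell=0$, so
$$\max(a,b)\leq\frac{q^2(q-1)}{q+m-1}.$$
If $m=b$, the same bound follows by exchanging the roles of points and non-vertical lines.

In particular $m\leq q^{3/2}$, and $a+b\leq g(m)$, where $g(m)=m+q^2(q-1)/(q+m-1)$. The function $g$ is convex, with $g(1)=q^2-q+1$ and $g(q^{3/2})\leq2q^{3/2}\leq q^2-q$. Hence $a+b\leq q^2-q+1<q^2-k$, and the cover has $2q^2-k-a-b>q^2$ elements.
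\end{proof}

A \textit{frame} is a $\Pi\times\Lambda$ matrix over $S$ whose $(p,\ell)$ entry is invertible if $p\in\ell$, and zero otherwise. Let $M$ be a matrix over $S$ with at most $q$ rows and at most $q$ columns. We index its rows and its columns by axis points, and extend it by zeros to a $\Pi\times\Pi$ matrix $\widehat M$. Given frames $Z$ and $Z'$, put $n=2q^2-k$ and
\begin{equation}\label{eq_A}
A=\begin{pmatrix}\widehat M&Z\\(Z')^T&0\end{pmatrix}\in M_n(S).
\end{equation}

\begin{lemma}\label{lem_frame}
The matrix $A$ is divisible if $\rk_S(M)\leq k$, and prime otherwise.
\end{lemma}

\begin{proof}
If $\rk_S(M)\leq k$ then $\widehat M=UV$, where $U$ has $k$ columns and $V$ has $k$ rows, and so
\begin{equation}\label{eq_fact}
A=\begin{pmatrix}U&Z&0\\0&0&\Id\end{pmatrix}\begin{pmatrix}V&0\\0&\Id\\(Z')^T&0\end{pmatrix}.
\end{equation}
The factors are square, since $k+2|\Lambda|=n$. Each column of a frame has $q$ non-zero entries, so neither factor is a unit. For the same reason $A$ itself is never a unit.

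Conversely, suppose that $A=BC$ for non-units $B,C\in M_n(S)$. Then $A$ is the sum of $n$ terms, the $l$th being the product of column $l$ of $B$ and row $l$ of $C$. Call the non-zero positions in the blocks $Z$ and $(Z')^T$ \textit{frame positions}.

\begin{claim}\label{cl_star}
A term whose support contains a frame position is supported in a single row or in a single column.
\end{claim}

\begin{claimproof}
Otherwise the frame position lies in a $2\times2$ rectangle inside the support of $A$. By symmetry we may take it to be a position $(p,\ell)$ of $Z$. The other row of the rectangle must be indexed by a second point $p'\in\ell$. If the other column is indexed by a line, then two distinct lines pass through both $p$ and $p'$. If it is indexed by a point, then $p$ and $p'$ index non-zero rows of $\widehat M$, so $\ell$ contains two axis points. Neither is possible.
\end{claimproof}

Assign to each term as in Claim~\ref{cl_star} one row or column containing its support, and let $K$ be the set of rows and columns assigned. Then $|K|\leq n$. Let $K_1$ consist of the rows in $K$ indexed by points and the columns in $K$ indexed by lines, and let $K_2=K\setminus K_1$. Every frame position is in the support of some term, so $K_1$ and $K_2$, regarded as subsets of $\Pi\cup\Lambda$, are both covers. By Lemma~\ref{lem_cover}, each has at least $q^2-k$ elements. Hence each has at most $q^2$ elements, and so contains $\Pi$ or $\Lambda$.

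Suppose that $K_1$ contains $\Pi$. Then $|K_2|\leq q^2-k$, so $K_2=\Lambda$, and $K$ consists of all $n$ rows. The $n$ terms are thus non-zero and supported in $n$ different rows, so $B$ has the support of a permutation matrix. Each row of $A$ is the corresponding non-zero entry of $B$ times a row of $C$, and each row of $A$ contains an invertible entry. So the non-zero entries of $B$ are invertible and $B$ is a unit, contrary to assumption. In the same way, if $K_2$ contains $\Pi$ then $C$ is a unit.

It follows that $K$ contains every row and every column indexed by a line. These are assigned to $2|\Lambda|=n-k$ distinct terms, all of which vanish on $\Pi\times\Pi$. Restricting the other $k$ terms to $\Pi\times\Pi$ shows that $\rk_S(M)\leq k$.
\end{proof}

\begin{theorem}\label{thm_mdp}
MDP($\mathbb{R}_+$) is $\ER$-complete, and MDP($\mathbb{B}$), MDP($\mathbb{T}$) and MDP($\mathbb{N}$) are NP-complete.
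\end{theorem}

\begin{proof}
The upper bounds were given in Section~\ref{sec_problems}. Let $(M,k)$ be an instance of the factor rank problem, where we may assume that $k$ lies between $1$ and the number of rows of $M$. Let $q$ be the least prime which is at least $8k$ and at least each dimension of $M$. Form the matrix \eqref{eq_A}, taking every non-zero entry of $Z$ and $Z'$ to be the identity element of $S$. By Bertrand's postulate this takes polynomial time, and by Lemma~\ref{lem_frame} it is a reduction to MDP($S$).
\end{proof}

\section{$\ER$-Completeness of the Stochastic Divisibility Problems}\label{sec_stoch}

Finally, we arrange for the matrix \eqref{eq_A} and both factors in \eqref{eq_fact} to be doubly stochastic. Here $S=\mathbb{R}_+$, we write $\rk_+$ for factor rank, and the \textit{mass} of a matrix or vector is the sum of its entries. The first lemma gives all the terms the same mass, and the second supplies suitable frames.

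\begin{lemma}\label{lem_balance}
Let $N$ be a non-zero nonnegative rational matrix with $m$ rows, and let $1\leq r\leq m$. One can compute in polynomial time an integer $k=r+mr$ and a nonnegative rational matrix $M$ of mass $k$, with all row and column sums at most $1/2$, such that:
\begin{itemize}
\item[(i)] if $\rk_+(N)\leq r$ then $M$ is a sum of $k$ terms of mass $1$;
\item[(ii)] if $\rk_+(M)\leq k$ then $\rk_+(N)\leq r$.
\end{itemize}
\end{lemma}

\begin{proof}
Scale $N$ to have mass $1/2$, and put $h=mr$. Let $L$ be the $m\times h$ matrix with all entries $1/m$, and let
$$M_0=\begin{pmatrix}N&L\\0&\gamma\,\Id\end{pmatrix},\qquad\text{where }\gamma=\frac{r-1/2}{h}.$$
This matrix has mass $r+h=k$. We check (i) and (ii) for $M_0$.

If $\rk_+(N)\leq r$, write $N=\sum_{l=1}^rb_lc_l^T$ with nonnegative vectors, where $b_l$ has mass $1$ and $c_l$ has mass $\mu_l$. Then $\sum_l\mu_l=1/2$. Extend $b_l$ by $h$ zeros, and extend $c_l$ by $h$ entries equal to $(1-\mu_l)/h$. This gives $r$ terms of mass $1$, whose total contribution to any entry of $L$ is at most $r/h=1/m$. Subtracting them from $M_0$ therefore leaves a nonnegative matrix supported in the last $h$ columns. Each of these columns now has mass $1-(r-1/2)/h+\gamma=1$, and they provide the other $h$ terms.

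Suppose instead that $M_0$ is a sum of $k$ terms. The $h$ diagonal positions of $\gamma\,\Id$ lie in the supports of $h$ distinct terms, and because of the zero block these terms vanish on the columns of $N$. Hence $\rk_+(N)\leq r$.

Now let $M$ be the Kronecker product of $M_0$ with the $2k\times2k$ matrix whose entries are all $1/(2k)^2$. This preserves mass and takes terms to terms, so (i) holds for $M$. A positive multiple of $M_0$ is a submatrix of $M$, so (ii) holds as well. Every row and column sum of $M$ is at most $k/(2k)=1/2$.
\end{proof}

\begin{lemma}\label{lem_weights}
Let $k$, $q$, $\Pi$ and $\Lambda$ be as in Section~\ref{sec_mdp}, and let $\rho_i\in[0,1/2]$, for $i\in\mathbb{F}_q$, be rational numbers with sum $k$. One can compute in polynomial time a rational frame $Z$ in which the row of each axis point $(0,i)$ has sum $1-\rho_i$, and all other rows and all columns have sum $1$.
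\end{lemma}

\begin{proof}
For $y,i\in\mathbb{F}_q$ define
$$\phi(y,i)=\begin{cases}\dfrac1{q(q-1)}&\text{if }y\in H,\\[2ex]\dfrac{\rho_i-k/q}{(q-1)(q-k)}&\text{if }y\notin H.\end{cases}$$
Let $\ell\in\Lambda$ have axis point $(0,i)$. For each point $(x,y)\in\ell$ with $x\neq0$ put $Z((x,y),\ell)=1/q+\phi(y,i)$, and put
$$Z((0,i),\ell)=\frac1q-\sum_{(x,y)\in\ell,\ x\neq0}\phi(y,i).$$
All other entries are $0$. Every column then has sum $1$.

Since $\phi(y,i)>-1/q$, the entries of the first kind are positive. A line of $\Lambda$ has at most $k$ points with $y\in H$, so, using $q\geq8k$, the sum in the last display is at most
$$\frac k{q(q-1)}+\frac1{2(q-k)}\leq\frac1{7q}+\frac4{7q}<\frac1q.$$
Hence $Z$ is a frame.

A point $(x,y)$ with $x\neq0$ is joined by a line of $\Lambda$ to every axis point $(0,i)$, except when $i=y\in H$. If $y\in H$ then its row has $q-1$ non-zero entries, each equal to $1/(q-1)$. If $y\notin H$ then its row has sum $1+\sum_i\phi(y,i)=1$. Lastly, consider an axis point $(0,i)$, and let $\chi$ be $1$ if $i\in H$ and $0$ otherwise. It lies on $q-\chi$ lines of $\Lambda$. Off the axis, these lines contain $(k-\chi)(q-1)$ points with $y\in H$ and $(q-k)(q-1)$ points with $y\notin H$. So its row has sum
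$$\frac{q-\chi}q-\frac{k-\chi}q-\Big(\rho_i-\frac kq\Big)=1-\rho_i,$$
as required.
\end{proof}

\begin{theorem}\label{thm_stoch}
SMDP and DSMDP are $\ER$-complete.
\end{theorem}

\begin{proof}
Both problems are in $\ER$ by Section~\ref{sec_problems}. Let $(N,r)$ be an instance of the factor rank problem over $\mathbb{R}_+$. Discarding trivial cases, we may apply Lemma~\ref{lem_balance} to obtain $M$ and $k$. Choose $q$ as in the proof of Theorem~\ref{thm_mdp}. Let $Z$ and $Z'$ be the frames given by Lemma~\ref{lem_weights} when the $\rho_i$ are, respectively, the row sums and the column sums of $\widehat M$ at the axis points. The matrix $A$ in \eqref{eq_A} is then rational and doubly stochastic, and has been computed in polynomial time.

If $\rk_+(N)\leq r$ then by Lemma~\ref{lem_balance}(i) we can write $\widehat M=UV$, where each of the $k$ columns of $U$ and each of the $k$ rows of $V$ has mass $1$. It follows that $U$ has the same row sums as $\widehat M$, and that $V$ has the same column sums as $\widehat M$. Both factors in \eqref{eq_fact} are therefore doubly stochastic, and $A$ is divisible in both of our monoids.

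Conversely, suppose that $A$ is divisible in either monoid. A stochastic matrix which is a unit of $M_n(\mathbb{R}_+)$ is a permutation matrix, so $A$ is divisible in $M_n(\mathbb{R}_+)$. Lemma~\ref{lem_frame} gives $\rk_+(M)\leq k$, and Lemma~\ref{lem_balance}(ii) then gives $\rk_+(N)\leq r$.
\end{proof}

\end{document}
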